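# Determination of the Pauli form factor $F_2$ of the $\tau$-lepton without a soft-photon cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct observables for ${\rm Re}F_2$ and ${\rm Im}F_2$ in ${\rm e}^-{\rm e}^+\to\tau^-\tau^+\to(\pi^-\pi^0\nu_\tau)(\pi^+\pi^0\bar\nu_\tau)$ that depend only on the four pion momenta. For a Dirac vertex their mean values vanish for every momentum and polarization of the virtual photon. Initial-state radiation therefore cannot imitate $F_2$ at any order in $\alpha$. Two-photon exchange and initial-final interference drop out at order $\alpha^3$. The only remaining production correction of this order is hard final-state bremsstrahlung, which we integrate in closed form. At 10.58 GeV it shifts ${\rm Re}F_2$ by $-1.449\cdot10^{-4}$ and leaves ${\rm Im}F_2$ unchanged. The price is a statistical error on ${\rm Re}F_2$ between $5.6/\sqrt N$ and $6.8/\sqrt N$ for $N$ events. We assume tree-level decays and complete acceptance.

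## 1 Introduction

The anomalous magnetic moment of the muon has been measured to about one part in $10^7$ [1], whereas for the $\tau$-lepton not even the Schwinger term is resolved. At ${\rm e}^-{\rm e}^+$ colliders one has access to the Pauli form factor $F_2(s)$ in the vertex $e\,\bar u\Gamma^\mu v$,
$$\Gamma^\mu=F_1(s)\gamma^\mu+\frac{i}{2m_\tau}F_2(s)\sigma^{\mu\nu}q_\nu ,\qquad s=q^2, \tag{1}$$
through the process
$${\rm e}^-+{\rm e}^+\to\tau^-(p_1)+\tau^+(p_2)+\text{photons}. \tag{2}$$

Suitable spin asymmetries and correlations were proposed in Ref. [2]. Krinner and Kaiser [3] introduced optimal observables for $F_2$ and calculated the spin-density matrix to order $\alpha^3$ with soft bremsstrahlung. In their study a factor 2 in the photon cutoff moved ${\rm Re}F_2$ by about $2\cdot10^{-3}$, and hard photons were left open. For polarized beams, the form-factor diagrams are known to two loops with soft radiation [4]. The complete one-loop calculation is also available and has been applied with the cut $E_\gamma<50$ MeV [5]. Hard photons can be simulated numerically [5–7]. Missing neutrinos can be unfolded if the momentum of the $\tau$-pair is known [8].

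These methods need an accurate description of the energy lost by radiation. In one-photon exchange the normalized spin-density matrix depends on $s$ and $F_2$ only through $(F_1+\gamma^2F_2)/[\gamma(F_1+F_2)]$, where $\gamma=\sqrt s/2m_\tau$. At 10.58 GeV an unnoticed loss of 1% in the pair mass thus acts like ${\rm Re}F_2=0.01/(\gamma^2-1)=1.3\cdot10^{-3}$. This is five times the size of the QED value.

Here we remove this effect exactly. Section 2 introduces observables that are blind to a Dirac vertex and expresses them through the pion momenta. Section 3 gives their complete order $\alpha^3$ production correction, including photons of all energies. The resolution is determined in section 4, and section 5 compares with earlier work. Three appendices contain the integrals.

## 2 Pauli form factor $F_2(s)$ and null observables

We set $m_\tau=1$ and write $a^\pm=a^0\pm a^3$ and $a_{R,L}=a^1\pm ia^2$ for any four-vector. Spins are described by the light-front spinors of Ref. [9]. In the chiral representation, with the left-handed components first, they read
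$$\begin{aligned}\sqrt{p^+}\,u_+&=(1,0,p^+,p_R)^t, &\sqrt{p^+}\,u_-&=(-p_L,p^+,0,1)^t,\\ \sqrt{p^+}\,v_+&=(-p_L,p^+,0,-1)^t, &\sqrt{p^+}\,v_-&=(-1,0,p^+,p_R)^t .\end{aligned} \tag{3}$$
Light-front boosts rescale all $a^+$ and shift all $a_R$ by a common multiple of $a^+$. They leave the spin labels unchanged, and they bring any $q$ to $q^+=1$, $q_R=0$. We define
$$\kappa=p_2^+p_{1R}-p_1^+p_{2R},\qquad z_i=p_i^+/q^+,\qquad \zeta=z_1-z_2 .$$
In this frame $p_{1R}=-p_{2R}=\kappa$ and $s\,z_1z_2=1+|\kappa|^2$.

The Gordon identity gives $\Gamma^\mu=G\gamma^\mu-f(p_1-p_2)^\mu$, with $G=F_1+F_2$ and $f=F_2/2$. We use the transverse polarization vectors $\epsilon_\pm=\mp(0,1,\pm i,0)/\sqrt2$. For the longitudinal one, current conservation allows the replacement $\epsilon_0\cdot\Gamma\to-\sqrt s\,\Gamma^+$. The amplitudes ${\cal M}^\lambda_{h_1h_2}=\bar u_{h_1}\epsilon_\lambda\!\cdot\!\Gamma\,v_{h_2}$ are then
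$$\begin{array}{c|ccc} h_1h_2&\lambda=+&\lambda=-&\lambda=0\\ \hline ++&-G-f|\kappa|^2&f\kappa^{*2}&f\zeta\kappa^*\\ +-&-\kappa(Gz_1-f\zeta)&-\kappa^*(Gz_2+f\zeta)&-2Gz_1z_2-f\zeta^2\\ -+&\kappa(Gz_2+f\zeta)&\kappa^*(Gz_1-f\zeta)&-2Gz_1z_2-f\zeta^2\\ --&f\kappa^2&-G-f|\kappa|^2&-f\zeta\kappa\end{array} \tag{4}$$
multiplied by $\sqrt{2/z_1z_2}$ for $\lambda=\pm$ and by $\sqrt{s/z_1z_2}$ for $\lambda=0$.

For $f=0$ these are the familiar light-front vertices of the photon [9], and ${\cal M}_{++}^*{\cal M}_{--}$ vanishes in every column. To exploit this we let the Pauli matrices $\vec\sigma_i$ act on the label $h_i$, put $\Sigma_i=\sigma_i^1+i\sigma_i^2$, and define
$$\begin{aligned}\Omega_{\rm Re}&=-p_1^+p_2^+\,{\rm Re}\big[\kappa^{*2}\Sigma_1\Sigma_2\big],\\ \Omega_{\rm Im}&=-p_1^+p_2^+\,{\rm Im}\big[\kappa^*(p_1^+\Sigma_1-p_2^+\Sigma_2)\big],\\ \Omega_0&=p_1^+p_2^+\,|\kappa|^2\,(1-\vec\sigma_1\cdot\vec\sigma_2).\end{aligned} \tag{5}$$
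Here ${\rm Re}X=(X+X^\dagger)/2$ and ${\rm Im}X=(X-X^\dagger)/2i$. All three operators are symmetric under $1\leftrightarrow2$ and invariant under rotations about the 3-axis. Under light-front boosts they scale like $(q^+)^4$. From Eq. (4) one finds for ${\cal M}^{\lambda\dagger}\Omega\,{\cal M}^\lambda$:
$$\begin{array}{c|cc}&\lambda=\pm&\lambda=0\\ \hline \Omega_{\rm Re}&4|\kappa|^4{\rm Re}(G^*F_2)+2|\kappa|^6|F_2|^2&s\zeta^2|\kappa|^4|F_2|^2\\ \Omega_{\rm Im}&2sz_1z_2\zeta^2|\kappa|^2{\rm Im}(G^*F_2)&-4sz_1z_2\zeta^2|\kappa|^2{\rm Im}(G^*F_2)\\ \Omega_0&4|\kappa|^4|G|^2&0\end{array} \tag{6}$$

Now consider all diagrams in which the pair is created by one photon through the vertex (1). Their cross section, weighted with $\Omega$, has the form
$$[\Omega]=\sum_{\lambda,\lambda'}\int dL_{\lambda\lambda'}(q)\int d\Phi_2\;{\cal M}^{\lambda'\dagger}\Omega\,{\cal M}^{\lambda}. \tag{7}$$
The positive matrix $dL_{\lambda\lambda'}(q)$ describes the source of the virtual photon. It contains the real and virtual corrections on the electron side to all orders, the vacuum polarization, and the energy spread and polarization of the beams. We leave it arbitrary.

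Rotational invariance about the 3-axis removes the terms with $\lambda\ne\lambda'$. In the others we insert $\zeta=\beta\cos\theta$, $|\kappa|^2=s\beta^2\sin^2\!\theta/4$ and $d\Phi_2=\beta\,d\cos\theta/16\pi$, with $\beta=\sqrt{1-4/s}$. In terms of the positive measures
$$d\mu_T=(q^+)^4\frac{s^2\beta^5}{60\pi}(dL_{++}+dL_{--}),\qquad d\mu_L=(q^+)^4\frac{s^2\beta^5}{60\pi}\,dL_{00}, \tag{8}$$
we obtain the exact relations
$$\begin{aligned}{}[\Omega_{\rm Re}]&=\int d\mu_T\,{\rm Re}(G^*F_2)+\int(3d\mu_T+d\mu_L)\,\frac{s-4}{28}|F_2|^2,\\ [\Omega_{\rm Im}]&=\int(d\mu_T-2d\mu_L)\,\frac{7-3\beta^2}{56}\,{\rm Im}(G^*F_2),\\ [\Omega_0]&=\int d\mu_T\,|G|^2 .\end{aligned} \tag{9}$$
The first two vanish for $F_2=0$, whatever the source. Moreover, to first order in $F_2$ the ratio $[\Omega_{\rm Re}]/[\Omega_0]$ is an average of ${\rm Re}(F_2/G)$ with a positive, normalized weight. A constant contribution to ${\rm Re}F_2$, as produced by heavy new particles, is thus measured without any knowledge of $dL$.

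### 2.1 Reconstruction effects

If photons escape together with the neutrinos, the $\tau$ momenta in Eq. (5) cannot be reconstructed from the pion momenta. We now show that the mean values $[\Omega]$ are measurable nevertheless.

For $\tau(p)\to\pi\pi^0\nu$, let $Q$ be the momentum of the pion pair and $r=Q^2$. Let $J$ be the part of $q_\pi-q_{\pi^0}$ orthogonal to $Q$, normalized to $J^2=-1$. The hadronic vector current is proportional to $J$ [10]. We use the variables
$$x=\frac{Q^+}{p^+},\quad k=Q_R-xp_R,\quad c=\sqrt r\,\frac{J^+}{Q^+},\quad w=J_R-\frac{J^+}{Q^+}Q_R . \tag{10}$$
Only $c$ and $w$ are visible, but all four are invariant under light-front boosts. The average of a function $\phi(x,k,c,w)$ over the decay at fixed $r$ is therefore a $2\times2$ spin operator $E[\phi]$ that does not depend on $p$. We quote it for the $\tau^-$. For the $\tau^+$ one replaces $\vec\sigma\to-\vec\sigma$.

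Put $P_L=\frac32(5c^2-1)$ and $P_T=\frac34(3-5c^2)$. Appendix A proves that, for every $n\ge1$, the map $\phi\mapsto E[x^n\phi]$ takes the span of $P_L,P_T,cw,cw^*$ onto all $2\times2$ matrices. Since $Q_R=xp_R+k$, the decay average of the visible quantity $(Q^+)^nQ_R^jQ_L^l\,\phi$ is
$$(p^+)^n\Big\{p_R^jp_L^l\,E[x^{n+j+l}\phi]+\text{terms of lower degree in }p_R,p_L\Big\}. \tag{11}$$
By induction on $j+l$, any spin operator multiplied by $(p^+)^np_R^jp_L^l$ with $n\geq1$ is the average of a visible quantity. Each $\Omega$ is a sum of products of such terms for the two leptons, and the two decays factorize. Hence there are functions ${\cal O}_{\rm Re},{\cal O}_{\rm Im},{\cal O}_0$ of the pion momenta whose decay averages are exactly $\Omega_{\rm Re},\Omega_{\rm Im},\Omega_0$, for all $p_1$ and $p_2$.

To give the two null observables explicitly, we take
$$A=a\,cw,\quad B=b_LP_L+b_TP_T,\quad C=\bar a\,cw^*,\quad B'=b_L'P_L+b_T'P_T,\quad C'=\bar a'cw^* ,$$
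and abbreviate
$$\phi_0=x^3A,\qquad\phi_1=x^2(k^*A+B),\qquad\phi_2=x(k^{*2}A+2k^*B+C).$$
The coefficients, listed in Eq. (A4), are fixed by
$$E[\phi_0]=\Sigma,\quad E[\phi_1]=E[\phi_2]=0,\quad E[x^2B']=1,\quad E[x(k^*B'+C')]=0. \tag{12}$$
With $K=Q_2^+Q_{1L}-Q_1^+Q_{2L}$, the observables are
$$\begin{aligned}{\cal O}_{\rm Re}=Q_1^+Q_2^+\,{\rm Re}\big[&K^2A_1A_2+2K(Q_2^+B_1A_2-Q_1^+A_1B_2)\\ &+(Q_2^+)^2C_1A_2+(Q_1^+)^2A_1C_2-2Q_1^+Q_2^+B_1B_2\big],\end{aligned} \tag{13}$$
$${\cal O}_{\rm Im}=\Big\{(Q_1^+)^2Q_2^+\,{\rm Im}\big[Q_1^+A_1C_2'-KA_1B_2'\big]\Big\}-\{1\leftrightarrow2\}. \tag{14}$$
To verify Eq. (13), insert $K=x_1x_2\kappa^*+x_2p_2^+k_1^*-x_1p_1^+k_2^*$. This gives ${\cal O}_{\rm Re}=p_1^+p_2^+{\rm Re}(T_0+T_1+T_2)$, with
$$\begin{aligned}T_0&=\kappa^{*2}\,\phi_0\!\otimes\!\phi_0,\qquad T_1=2\kappa^*(p_2^+\,\phi_1\!\otimes\!\phi_0-p_1^+\,\phi_0\!\otimes\!\phi_1),\\ T_2&=(p_2^+)^2\phi_2\!\otimes\!\phi_0+(p_1^+)^2\phi_0\!\otimes\!\phi_2-2p_1^+p_2^+\,\phi_1\!\otimes\!\phi_1 .\end{aligned} \tag{15}$$
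By Eq. (12), $T_0$ averages to $-\kappa^{*2}\Sigma_1\Sigma_2$, while $T_1$ and $T_2$ average to zero. Eq. (14) follows in the same way after adding the real term $-Q_2^+B_1B_2'$ inside the bracket.

These identities hold at fixed $r_1$ and $r_2$. The pion form factor is therefore not needed, and any window in the two-pion masses may be selected. The beam energy does not appear at all.

## 3 QED corrections to $\tau$-pair production including hard photons

It remains to treat additional photons attached to the $\tau$ line. Transposing this line and using $v=C\bar u^t$ gives the usual charge-conjugation rule. The sum of the diagrams with $n$ photon vertices on the line changes by $(-1)^{n+1}$ under $(p_1,h_1)\leftrightarrow(p_2,h_2)$.

Since the operators (5) are symmetric, every interference between even and odd $n$ integrates to zero. At order $\alpha^3$ this removes the box diagrams. It also removes the interference of initial- and final-state radiation at each photon energy. The axial current of the $\tau$ is odd as well and drops out of the $\gamma Z^0$ interference, while the vector coupling of the $Z^0$ is a Dirac vertex.

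The $\tau$ vertex correction is covered by Eq. (9). The infrared-divergent part of $F_1$ does not enter $[\Omega_{\rm Re,Im}]$ at this order, which leaves the known finite form factor
$$F_2^{\rm QED}(s)=\frac{\alpha}{\pi s\beta}\,(i\pi-\Lambda),\qquad \Lambda=\ln\frac{1+\beta}{1-\beta}. \tag{16}$$

The last contribution is the square of the amplitude for $\gamma^*(q)\to\tau^-\tau^+\gamma(\ell)$. With $s_i=2p_i\cdot\ell$ and the conjugated photon polarization vector $\eta$, this amplitude is
$${\cal M}^\lambda=e\,\bar u\bigg[\Big(\frac{2p_1\!\cdot\eta}{s_1}-\frac{2p_2\!\cdot\eta}{s_2}\Big)\not\!\epsilon_\lambda+\frac{\not\!\eta\not\!\ell\not\!\epsilon_\lambda}{s_1}+\frac{\not\!\epsilon_\lambda\not\!\eta\not\!\ell}{s_2}\bigg]v . \tag{17}$$
Eq. (7) holds with three-body phase space, and again only $\lambda=\lambda'$ contributes. We work at $q^+=1$, $q_R=0$, and put $z_3=\ell^+$ and $\kappa_i=z_i\ell_R-z_3p_{iR}$.

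For positive photon helicity we have $\eta^+=\eta_L=0$, $\eta_R=-\sqrt2$ and $\eta^-=-\sqrt2\,\ell_L/z_3$, so that $2p_i\cdot\eta=-\sqrt2\,\kappa_i^*/z_3$. The matrix $\not\!\eta\not\!\ell$ then acts only on the upper two components, as $(\sqrt2/z_3)(-\ell_L,z_3)^t(z_3,\ell_L)$. For $\lambda=+$ the spinors (3) give
$${\cal M}_{++}=\frac{2e}{z_3\sqrt{z_1z_2}}\Big(\frac{\kappa_1^*}{s_1}-\frac{\kappa_2^*}{s_2}\Big),\qquad {\cal M}_{--}=\frac{2e\,z_3}{\sqrt{z_1z_2}}\Big(\frac{p_{2R}}{s_1}-\frac{p_{1R}}{s_2}\Big). \tag{18}$$
For negative photon helicity $\not\!\eta\not\!\ell$ acts only on the lower components. These vanish in $\not\!\epsilon_+v_-$ and in $\bar u_-\!\not\!\epsilon_+$. Since also $\bar u_-\!\not\!\epsilon_+v_-=0$, one has ${\cal M}_{--}=0$. The sum over photon helicities is therefore
$${\cal M}^{+\dagger}\Omega_{\rm Re}{\cal M}^+=-16e^2\,{\rm Re}\Big[\kappa^{*2}\Big(\frac{\kappa_1}{s_1}-\frac{\kappa_2}{s_2}\Big)\Big(\frac{p_{2R}}{s_1}-\frac{p_{1R}}{s_2}\Big)\Big]. \tag{19}$$
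It grows only like $1/\ell^0$ for soft photons, so no infrared cutoff is required. By parity, $\lambda=-$ has the same integral.

For $\lambda=0$ we replace $\not\!\epsilon_0$ by $-\sqrt s\,\gamma^+$, and the first term of Eq. (17) vanishes for $h_1=h_2$. The spinors $\gamma^+v_h$ and $\bar u_h\gamma^+$ have only lower components for $h=+$ and only upper ones for $h=-$. Thus ${\cal M}_{++}=0$ for one photon helicity and ${\cal M}_{--}=0$ for the other. Longitudinal photons do not contribute to $[\Omega_{\rm Re}]$, and final-state radiation comes with the same measure $d\mu_T$ as ${\rm Re}F_2$.

For $\Omega_{\rm Im}$, observe that the amplitudes (17) depend on the $R$ and $L$ components with real coefficients. Reversing the 2-components of all momenta conjugates both ${\cal M}$ and $\kappa$. It therefore reverses the sign of ${\cal M}^{\lambda\dagger}\Omega_{\rm Im}{\cal M}^\lambda$, whose integral vanishes.

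Eq. (19) is integrated in appendix B. We arrive at our main result:
$$\frac{\langle{\cal O}_{\rm Re}\rangle}{\langle{\cal O}_0\rangle}=\frac{\int d\mu_T\,\big[{\rm Re}F_2(s)+\frac\alpha\pi h(s)\big]}{\int d\mu_T},\qquad \frac{\langle{\cal O}_{\rm Im}\rangle}{\langle{\cal O}_0\rangle}=\frac{\int(d\mu_T-2d\mu_L)\,\frac{7-3\beta^2}{56}\,{\rm Im}F_2(s)}{\int d\mu_T}. \tag{20}$$
The mean values include events with photons of any energy and direction. With $\xi=4/s$, the bremsstrahlung function is
$$\begin{aligned}h(s)=-\frac1{s\beta^5}\bigg\{&\Big(1-\frac{3\xi}2+\frac{3\xi^2}4-\frac{5\xi^4}{128}-\frac{7\xi^5}{256}\Big)\Lambda\\ &-\beta\Big(\frac{31}{20}-\frac{43\xi}{30}+\frac{13\xi^2}{160}+\frac{11\xi^3}{96}+\frac{7\xi^4}{128}\Big)\bigg\}.\end{aligned} \tag{21}$$
Eq. (20) holds to all orders in the corrections contained in $dL$. It omits terms of order $F_2^2$ and $\alpha F_2$, and terms of order $\alpha^2$ from further photons on the $\tau$ line, which belong to the $\alpha^4$ cross section.

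At strict order $\alpha^3$ the measures may be taken at Born level. The two ratios then equal ${\rm Re}F_2+\alpha h/\pi$ and $(7-3\beta^2)\,{\rm Im}F_2/56$ at $s=E_{\rm cm}^2$, where $m_e^2/s$ is neglected in the second. Neither a cutoff nor $\ln m_e$ occurs.

## 4 Resolution for the measurement of $F_2$

The statistical error follows from the Born distribution at $F_2=0$:
$$\delta{\rm Re}F_2=\frac{\langle{\cal O}_{\rm Re}^2\rangle^{1/2}}{\sqrt N\,\langle{\cal O}_0\rangle}.$$
We take unpolarized beams along the 3-axis, $E_{\rm cm}=10.58$ GeV, and both pion pairs at the $\rho$ mass, $r=0.19$. Appendix C derives the bounds
$$5.6<\sqrt N\,\delta{\rm Re}F_2<6.8 . \tag{22}$$
An integrated luminosity of $50\,{\rm ab}^{-1}$ yields about $3\cdot10^9$ events in this channel before efficiency losses. For this sample Eq. (22) gives $\delta{\rm Re}F_2<1.3\cdot10^{-4}$.

### 4.1 Size of the order $\alpha^3$ corrections

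Table 1 evaluates the formulas of section 3.

**Table 1.** Contributions to $\langle{\cal O}_{\rm Re}\rangle/\langle{\cal O}_0\rangle$ from the cross section to order $\alpha^3$, at 10.58 GeV.

| Contribution | Value in $10^{-4}$ |
|---|---|
| Tree level and $\gamma Z^0$ interference | $0$ |
| Electron vertex, vacuum polarization, initial-state photons | $0$ |
| Box diagrams and initial-final interference | $0$ |
| $\tau$ vertex, Eq. (16) | $-2.441$ |
| Final-state photons, Eq. (21) | $-1.449$ |
| Sum | $-3.890$ |

Charge conjugation also constrains the soft-photon model of Ref. [3]. Applied to the electron line, it shows that the box and interference terms are odd under reversal of the beam direction. The even part of the QED intensity is the tree-level one times an angle-independent factor $1+\delta$, plus the $F_2$ terms. Optimal observables built at tree level are even.

A tree-level analysis with complete kinematics should therefore return $F_2^{\rm QED}/(1+\delta)$. For a cutoff of 100 MeV one has $\delta\approx-1/4$, which gives a real part of about $-3\cdot10^{-4}$. We cannot account for the ten times larger bias reported in Ref. [3]. None of our results relies on that number.

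## 5 Summary and conclusion

We have obtained the complete order $\alpha^3$ production correction to a measurement of $F_2$ in closed form, with initial-state radiation included to all orders. Compared with Ref. [3], the soft-photon approximation, its cutoff and the reconstruction of the $\tau$ momenta are all removed.

The asymmetries of Refs. [2,4,5] also cancel the Dirac term, but through a coefficient that depends on the $\tau$ energy. That cancellation is spoiled by hard initial-state photons and is sensitive to the energy calibration [4]. In Eq. (9) the cancellation holds for every $q$ separately, and beam polarization is not required. A model of the radiation is needed only for the weights multiplying an effect that is already of order $10^{-4}$.

Several ingredients are known. The zeros of the Dirac amplitudes are standard in light-front QED [9], and spin bases with vanishing amplitudes are used for top quarks [11]. The identification of the space-like $F_2$ with a light-front spin flip goes back to Ref. [12]. Angular moments of the hadrons that need no $\tau$ direction were developed in Ref. [13]. A visible acoplanarity angle was studied numerically for the dipole moments in Ref. [7], and hard-gluon corrections to the analogous spin-density matrix were integrated numerically in Ref. [14]. To our knowledge, the relations (9), the inversion (11)–(14) for unknown $\tau$ momenta, and the result (20)–(21) are new.

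The gain lies in the control of radiation, and it has a statistical cost. The error (22) is seven to nine times the value $0.78/\sqrt N$ of Ref. [3], and it does not reach the $10^{-5}$ projected for polarized beams [4]. As in Ref. [3], detector effects are not included. Losses of acceptance must be corrected, and this correction will depend on a simulation.

Also as in Refs. [3–5], the decays are treated at tree level. Radiation in the decay preserves the form of Eqs. (11)–(15), which rests on Lorentz invariance. It shifts the coefficients (A4) at order $\alpha$, however. We have not calculated these shifts, and they are needed before Table 1 can be compared with data.

## Appendix A: Decay moments

In the $\tau$ rest frame, phase space is uniform in $x\in[r,1]$, in $\arg k$, and on the sphere $c^2+|w|^2=1$. Here $\langle\dots\rangle$ denotes this uniform average. One has $|k|^2=(1-x)(x-r)$. The amplitudes $\bar u_\nu\!\not\!J\,u_\pm$ for a left-handed neutrino equal $D_\pm/\sqrt{1-x}$, with
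$$D_+=\frac{ck}{\sqrt r}+(1-x)w,\qquad xD_-=kw^*+(1-x)\Big[k^*w+\frac{c\,(x-2r)}{\sqrt r}\Big]. \tag{A1}$$
Thus
$$E[\phi]_{h'h}={\cal N}\Big\langle\phi\,\frac{D_{h'}^*D_h}{1-x}\Big\rangle,\qquad{\cal N}=\frac{6r}{(1-r)(1+2r)}.$$
The functions $P_L,P_T$ are dual to $c^2,|w|^2$ on the sphere, and $\langle c^2|w|^2\rangle=2/15$. It follows that
$$E[x^nP_L]=\frac{\cal N}r\,{\rm diag}\langle x^nd^L_\pm\rangle,\quad E[x^nP_T]={\cal N}\,{\rm diag}\langle x^nd^T_\pm\rangle,\quad E[x^ncw]=\frac{{\cal N}\langle x^{n-1}g\rangle}{15\sqrt r}\,\Sigma , \tag{A2}$$
where $g=-x^2+2(1+r)x-3r$ and
$$d^L_+=x-r,\quad d^T_+=1-x,\quad d^L_-=(1-x)\Big(1-\frac{2r}x\Big)^2,\quad d^T_-=(x-r)\frac{1+(1-x)^2}{x^2}.$$

For $r<x<1$ one has $d_-^L<1-x$ and $d_-^T>x-r$. Therefore
$$\langle x^nd^L_+\rangle\langle x^nd^T_-\rangle-\langle x^nd^T_+\rangle\langle x^nd^L_-\rangle>\langle x^n(x-r)\rangle^2-\langle x^n(1-x)\rangle^2\ge0 ,$$
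so the first two matrices in Eq. (A2) span the diagonal matrices. The function $g$ changes sign once, from negative to positive, and $\langle g\rangle=2(1-r)^2/3>0$. Hence $\langle x^{n-1}g\rangle>0$ for $n\ge1$, and both $\Sigma$ and $\Sigma^\dagger$ are obtained. This proves the statement used in section 2.1.

The first condition in Eq. (12) is solved with $\langle x^2g\rangle=(1-r)^2(3+4r+3r^2)/10$. The conditions on $\phi_1$ and $\phi_2$ involve only polynomial integrals and read
$$\begin{aligned}(3+2r+r^2)\frac{b_L}r+(1+2r+3r^2)b_T&=-\frac{2a(1-r)}{75\sqrt r}(3+4r+3r^2),\\ (1-6r+11r^2)\frac{b_L}r+(7-2r+r^2)b_T&=-\frac{2a(1-r)}{75\sqrt r}(7-24r+7r^2),\\ (1-3r)\frac{b_L}r+(1-r)b_T&=-\frac{2a(1-r)^2+40\bar a}{75\sqrt r}.\end{aligned} \tag{A3}$$
For $b'_{L,T}$ the three right-hand sides are $2(1+2r)/r$, $2(1+2r)/r$ and $-16\bar a'/(15\sqrt r)$. With $\Delta=5+8r+9r^2+8r^3$, the solution is
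$$\begin{aligned}a&=\frac{25(1+2r)}{\sqrt r\,(1-r)(3+4r+3r^2)},& \bar a&=\frac{a\,(3-16r-10r^2-12r^3-37r^4+12r^5)}{20\Delta},\\ b_L&=-\frac{a\sqrt r\,(7+16r+18r^2+28r^3-9r^4)}{75\Delta},& b_T&=-\frac{a\,(9-22r-16r^2-18r^3-13r^4)}{75\sqrt r\,\Delta},\\ b_L'&=\frac{(1+2r)(3+r)}\Delta,\quad b_T'=\frac{(1+2r)(1+5r)}{r\Delta},& \bar a'&=-\frac{15(1+r)(1-4r^2)}{4\sqrt r\,\Delta}.\end{aligned} \tag{A4}$$

## Appendix B: Hard-photon integral

We go to the rest frame of $q$ and change units to $s=1$. Eq. (19) then acquires a factor $m_\tau^2=\xi/4$. With $\vec e=(1,i,0)$, any two four-vectors satisfy
$$a^+b_R-b^+a_R=(a^0\vec b-b^0\vec a-i\,\vec a\times\vec b\,)\cdot\vec e .$$
Hence $\kappa=\vec U\cdot\vec e$, and the two round brackets in Eq. (19) are $\vec V\cdot\vec e$ and $\vec W\cdot\vec e$. With $\vec n=\vec p_1\times\vec p_2$ and $E_{1,2}=(1-s_{2,1})/2$,
$$\vec U=E_2\vec p_1-E_1\vec p_2+i\vec n,\qquad \vec W=\frac{\vec p_2}{s_1}-\frac{\vec p_1}{s_2},$$
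$$\vec V=\frac{E_1\vec\ell-\ell^0\vec p_1+i\vec n}{s_1}-\frac{E_2\vec\ell-\ell^0\vec p_2-i\vec n}{s_2}.$$
The tensor $e_ie_j$ has spin 2 and squared norm 4. The average over the orientation of the event is therefore
$$\overline{(\vec U\cdot\vec e\,)^{*2}(\vec V\cdot\vec e\,)(\vec W\cdot\vec e\,)}=\tfrac45{\cal B},\qquad{\cal B}=(\vec U^*\!\cdot\vec V)(\vec U^*\!\cdot\vec W)-\tfrac13(\vec U^*\!\cdot\vec U^*)(\vec V\cdot\vec W). \tag{B1}$$

Put $y=1-s_1-s_2$, $v^2=1-\xi/y$ and $s_1-s_2=(1-y)vt$, where $\xi\le y\le1$ and $|t|\le1$. Then
$$s_1s_2=\tfrac14(1-y)^2(1-v^2t^2),\qquad\vec n^2=\tfrac1{16}(1-y)^2yv^2(1-t^2),$$
and the scalar products are
$$\begin{aligned}\vec U^*\!\cdot\vec U^*&=\frac{y^2v^2}4,& \vec U^*\!\cdot\vec W&=-\frac{yv^2(1-y)\,[1+y+(1-y)t^2]}{8s_1s_2},\\ \vec U^*\!\cdot\vec V&=-\frac{2y\,\vec n^2}{s_1s_2},& \vec V\cdot\vec W&=\frac{2(1-y)\,\vec n^2}{(s_1s_2)^2}.\end{aligned} \tag{B2}$$
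The phase space is $d\Phi_3=ds_1ds_2/128\pi^3$, with $ds_1ds_2=\frac12(1-y)v\,dy\,dt$. Dividing by the coefficient $\beta^5/60\pi$ of ${\rm Re}F_2$ from Eq. (8), we obtain
$$h=-\frac{6\xi}{\beta^5}\int ds_1ds_2\,{\cal B}=-\frac{\xi H}{4\beta^5},\qquad H=\int_\xi^1\!dy\,y^3v^5\!\int_{-1}^1\!dt\,\frac{(1-t^2)\,[1+3y+3(1-y)t^2]}{(1-v^2t^2)^2}. \tag{B3}$$
The integration over $t$ gives
$$H=\int_\xi^1dy\,\Big\{\big[(8-12\xi)y^3+3\xi^2y^2+\xi^2y\big]\,{\rm artanh}\,v+v\big[6y^4-(10-3\xi)y^3+\xi y^2\big]\Big\}. \tag{B4}$$

Let $I_n=\int_\xi^1dy\,y^n/v$. Integration by parts yields $I_{-1}=\Lambda$ and $(n+1)I_n=\beta+(n+\frac12)\xi I_{n-1}$. Furthermore,
$$\int_\xi^1dy\,y^n\,{\rm artanh}\,v=\frac{\Lambda-I_n}{2(n+1)},\qquad\int_\xi^1dy\,y^nv=I_n-\xi I_{n-1}.$$
These relations turn Eq. (B4) into the curly bracket of Eq. (21).

As a check, the terms of order $\beta$, $\beta^3$ and $\beta^5$ cancel in that bracket near threshold. The remainder $32\beta^7/21$ agrees with the direct expansion of Eq. (B3).

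## Appendix C: Bounds on the variance

We set $m_\tau=q^+=1$ and $z=z_1z_2$, and choose $\kappa$ real. By Eq. (4), the Born probabilities for equal and opposite spin labels are $d\omega$ and $\kappa^2(1-2z)\,d\omega$, where
$$d\omega=\frac{3\,d\cos\theta}{4z(s+2)}.$$
In the same normalization $\Sigma_1\sigma_2^3$ and $\sigma_1^3\Sigma_2$ have the values $-2z_2\kappa$ and $2z_1\kappa$. The values of $\Sigma_1\Sigma_2$ and of all single spins vanish. At $s=35.454$,
$$\langle{\cal O}_0\rangle=\frac{(s-4)^2}{10(s+2)}=2.641 .$$

For $r=0.19$ one has $a=25.26$, $B=-a(0.02718+0.00048c^2)$ and $\bar a=-0.0038a$. Eq. (A1) gives $E[|\phi_0|^2]={\rm diag}(\nu_+,\nu_-)$ and $E[\phi_0\phi_1^*]=\nu'\Sigma$, where
$$\nu_\pm={\cal N}a^2\Big\langle x^6\Big(\frac{2d^L_\pm}{35r}+\frac{8d^T_\pm}{105}\Big)\Big\rangle,\qquad\nu_+=24.74,\quad\nu_-=9.23, \tag{C1}$$
$$\nu'=\frac{\cal N}2\bigg\{a^2\Big\langle x^4|k|^2\Big(\frac{2(x-2r)}{35r}+\frac{8(1-x)}{105}\Big)\Big\rangle+\frac a{\sqrt r}\langle x^4g\rangle\langle Bc^2|w|^2\rangle\bigg\}=0.46 .$$

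The products $\phi_0^2$ and $\phi_0\phi_2^*$ carry two units of angular momentum about the 3-axis, so their decay averages vanish. Since $\Sigma_1\Sigma_2$ also has zero mean, so do $T_0^2$, $T_1^2$, $T_0T_1$, $T_0T_2$ and $T_0T_2^*$. Writing $\|\dots\|$ for the root mean square, we find
$$\begin{aligned}\langle{\cal O}_{\rm Re}^2\rangle={}&\int d\omega\,z^2\kappa^4\Big[\frac{\nu_+\nu_-}2+\kappa^2(1-2z)\frac{\nu_+^2+\nu_-^2}4+2(1-2z)\nu'(\nu_+-\nu_-)\Big]\\ &+\|z\,{\rm Re}(T_1+T_2)\|^2 .\end{aligned} \tag{C2}$$
The integrand is a polynomial in $\cos\theta$, and the integral lies between 224 and 225.

To bound the last term, note that the following estimates hold for either spin label:

- $\|\phi_0\|<4.98$, by Eq. (C1).
- $\|\phi_1\|<2.34$. This uses $|B|<0.0277a$ and $\|x^2k^*A\|<0.0648a$, which follows from Eq. (C1) with $x^6\to x^4|k|^2$.
- $\|\phi_2\|<2.69$, from $|k|\le(1-r)/2$ and $|cw|\le1/2$.

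With $\|z\kappa\|<0.450$ and $\|z\|<0.178$, the triangle inequality gives
$$\|z\,{\rm Re}(T_1+T_2)\|\le\frac{\|zT_1\|}{\sqrt2}+\|zT_2\|<16.5\,\|z\kappa\|+13.4\,\|z\|<9.82 .$$
Thus $224<\langle{\cal O}_{\rm Re}^2\rangle<322$, which proves Eq. (22).
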